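\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{subsection}
\makeatletter\let\c@equation\c@thm\makeatother

\newcommand{\X}{{\mathscr X}}
\newcommand{\co}{{\mathscr O}}
\newcommand{\eA}{{\mathscr A}}
\newcommand{\eF}{{\mathscr F}}
\newcommand{\eG}{{\mathscr G}}
\newcommand{\eP}{{\mathscr P}}
\newcommand{\eS}{{\mathscr S}}
\newcommand{\I}{{\mathscr I}}
\newcommand{\sHom}{{\mathscr H}\!om}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Dbc}{{\mathbf D}^b_{\mathrm c}}
\newcommand{\De}{\Delta}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
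\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\title[Period and index of Gorenstein complexes]
{Period and index of Gorenstein complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nayak and Sastry proved that a formal scheme with a Gorenstein complex has a
dualizing complex on a finite \'etale neighborhood of each closed point. We find
the optimal bound for the degree of that neighborhood. If the Brauer class of
the Gorenstein complex has order $n$ at a point of local dimension $d\ge1$, then the
least degree $\rho$ satisfies
$n\mid\rho\mid n^{d-1}\prod_{p\mid n}p^{v_p((d-1)!)}$.
For $d\ge 2$ every triple $(d,n,\rho)$ allowed by this relation occurs for an
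excellent Cohen-Macaulay normal local domain. We also show that a global finite
\'etale cover with a dualizing complex need not exist.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the distance between a Gorenstein complex and a
dualizing complex. Let $\X$ be a noetherian formal scheme of finite Krull
dimension with a c-Gorenstein complex which is non-exact on each connected
component. Nayak and Sastry show in \cite[Thm.\,6.3.10]{ns} that every closed
point has a Zariski neighborhood $U$ with a finite \'etale cover $U'\to U$ such
that $U'$ carries a c-dualizing complex. Their theorem extends a result of
Fossum, Foxby, Griffith and Reiten on Gorenstein modules
\cite[Cor.\,(4.8)]{ffgr}. It does not say how large $U'$ has to be over $U$, or
whether one can take $U=\X$. We answer both questions. In outline:

1) We bound the least degree of $U'\to U$ in terms of the dimension and the
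order of a Brauer class.

2) We deduce this bound from a period-index theorem, valid on any
finite-dimensional noetherian scheme, for Azumaya algebras which split over
every residue field.

3) We show that every degree permitted by the bound occurs, and that
one cannot in general take $U=\X$.

The following notations are used throughout.
\begin{itemize}
\item $v_p$ is the $p$-adic valuation, and $k(x)$ is the residue field of a
point $x$.
\item For integers $n,d\ge1$,
\[N(n,d):=n^{d-1}\prod_{p\mid n}p^{v_p((d-1)!)}.\]
This is the denominator of the binomial coefficient $\binom{1/n}{d-1}$.
It equals $n^{d-1}$ when every prime factor of $n$ is at least $d$.
\item $e_i:=n\prod_{p\mid n}p^{v_p(i)}$ for $i\ge 1$, so that
$N(n,d)=e_1e_2\cdots e_{d-1}$.
\end{itemize}

\subsection{The degree of the neighborhood}
The endomorphisms of a Gorenstein complex form an Azumaya algebra
\cite[Prop.\,6.3.8]{ns}, whose Brauer class depends only on $\X$. Fix a point
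$x$, not necessarily closed. Let $n$ be the order of this class over
$\co_{\X,x}$, and let $d\ge 1$ be at least the dimension at $x$ of the topological space
underlying $\X$. When $\X$ is the spectrum of a normal local domain $A$ and $x$ is its
closed point, $n$ is
the order of the canonical class in $\mathrm{Cl}(A^h)/\mathrm{Cl}(A)$
(cf.~Lemma~\ref{lem:normal}).

Our main result (Theorem~\ref{thm:main}) says that the degrees of the finite
\'etale neighborhoods of $x$ with a c-dualizing complex are the multiples of a
single integer $\rho$. This integer is also the least rank of a Gorenstein
complex near $x$, and
\[n\mid\rho\mid N(n,d).\tag{$*$}\]
There is no hypothesis on the singularities, on excellence, or on the residue
characteristics.

The identification of the least degree with the least rank is an application of
the standard theory of Azumaya algebras. The substance is in the upper bound in
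$(*)$. The arguments of \cite{ffgr} and \cite{ns} can only bound the degree by the rank of
the Gorenstein complex one starts with. Hinich \cite{hinich} and Lyu \cite{lyu}
construct dualizing complexes \'etale locally under excellence hypotheses, but
their neighborhoods need not be finite.

\subsection{Period and index}
The Azumaya algebra of a Gorenstein complex is split over every residue field.
We show that any such algebra, of order $n$ on a noetherian scheme of dimension
at most $d$, has a perfect module of reduced rank $N(n,d)$
(cf.~Theorem~\ref{thm:pi}).

Two earlier ideas enter here. Antieau \cite{antieau} maps a twisted suspension
spectrum to twisted $K$-theory and uses obstruction theory. In this way he bounds the
\emph{\'etale index}, a divisor of the index, by exponents of stable homotopy
groups. Antieau and Williams \cite{aw} prove that $N(n,d)$ bounds the index of
a topological Brauer class on a finite complex of dimension $2d$, using Cartan's
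calculation \cite{cartan} of the homology of $K(\Z/n,2)$. Our classes are
Nisnevich locally trivial, so obstruction theory reaches the index itself. The new step is a
choice of universal model whose stable homotopy groups split compatibly with its
cosimplicial structure. Because of this splitting, the stable homotopy groups of spheres do not
enlarge the bound, even at small primes.

\subsection{Examples}
The relation $(*)$ is the only constraint. For every $d\ge2$ and every pair
$(n,\rho)$ satisfying $(*)$, we construct an excellent Cohen-Macaulay normal
local domain of dimension $d$, with an isolated singularity, which has these
invariants (Theorem~\ref{thm:examples}). For instance, in dimension three the
possible values of $\rho$ for $n=2$ are $2$, $4$ and $8$. The same construction
gives a ring with a Gorenstein module such that no finite \'etale cover has a
dualizing complex (Theorem~\ref{thm:global}).

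In dimension two $(*)$ reads $\rho=n$. For normal domains this phenomenon goes back to
Weston \cite{weston}, who studied descent of modules through divisor class
groups and found rings with a Gorenstein module but no canonical module. Our
rings are obtained by perturbing generators by generic power series. That device is
familiar from the examples of Rotthaus and of Ogoma \cite{ogoma}, and is developed
systematically in \cite{hrw}. We add to it a way of controlling the Grothendieck group of the
complement of a divisor.

\section{Preliminaries}

\subsection{Gorenstein complexes}
As in \cite[\S\,6.2]{ns}, $\X$ is a universally catenary noetherian formal
scheme of finite Krull dimension, with a codimension function $\De$. We may and do assume that $\X$ is
connected, and we fix an ideal of definition $\I$. A complex $\eG$ with coherent
cohomology is \emph{c-Gorenstein} if $\R\varGamma'_{\X}\eG$ is Cohen-Macaulay
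for $\De$ and its Cousin complex consists of injectives in the category of
quasi-coherent torsion modules. Such a complex is bounded
\cite[Lemma\,6.2.9]{ns}.

The local cohomology of $\R\varGamma'_\X\eG$ at $x$ is that of the stalk $\eG_x$ at the
maximal ideal. Hence $\eG\in\Dbc(\X)$ is c-Gorenstein if and only if for each
$x\in \X$ there is an integer $r$ with
\begin{equation}\label{eq:bass}
\R\Hom_{\co_{\X,x}}(k(x),\eG_x)\cong k(x)^r[-\De(x)].
\end{equation}
The integer $r$ does not depend on $x$ \cite[Prop.\,6.2.5]{ns}; it is the
\emph{rank} of $\eG$. From now on a \emph{Gorenstein complex} is a c-Gorenstein
complex of positive rank. Those of rank one are the c-dualizing complexes with
codimension function $\De$ \cite[6.2.2 and 6.3.9]{ns}. Any c-dualizing complex
has a translate with this codimension function.

If $\X=\Spf A$, then $\Dbc(\X)$ is equivalent to $\Dbc(A)$
\cite[Prop.\,3.3.1]{ajl}. Condition \eqref{eq:bass} can then be tested over the rings
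$A_\fp$ for open primes $\fp$, since these have the same completions as the
$\co_{\X,x}$. If $f\colon\X'\to\X$ is finite, we give $\X'$ the codimension
function $\De\circ f$ \cite[\S\,2.6]{ns}.

\begin{lem}\label{lem:local}
Let $(A,\fm,k)$ be a noetherian local ring with a dualizing complex $D$ such that
$\R\Hom(k,D)\cong k[-j]$. If $G\in\Dbc(A)$ and $\R\Hom(k,G)\cong k^r[-j]$, then
$G\cong D^{\oplus r}$.
\end{lem}

\begin{proof}
Put $G^\dagger=\R\Hom(G,D)$. Then
$k\otimes^{\mathbf L}G^\dagger\cong\R\Hom(\R\Hom(k,G),D)\cong k^r$. Thus
$G^\dagger\cong A^r$, and biduality gives the result.
\end{proof}

\subsection{Azumaya algebras}
Let $\eA$ be an Azumaya algebra of degree $r$. An $\eA$-module has
\emph{reduced rank} $e$ if it is locally free of rank $re$ over the structure
sheaf. It is then locally projective over $\eA$. The reduced rank extends
additively to perfect complexes of $\eA$-modules. We call $\eA$
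\emph{residually split} if $\eA\otimes k(x)$ is a matrix algebra for every point
$x$. The next lemma is Morita theory applied to \cite[\S\,6.3]{ns}.

\begin{lem}\label{lem:morita}
Let $\eG$ be a Gorenstein complex of rank $r$ on $\X$, and let
$\eA=H^0\R\sHom(\eG,\eG)$.
\begin{enumerate}
\item[(a)] $\eA$ is a residually split Azumaya algebra of degree $r$. Its Brauer
class does not depend on $\eG$.
\item[(b)] $\X$ has a Gorenstein complex of rank $e$ if and only if $\eA$ has a right
module of reduced rank $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eG'$ be Gorenstein of rank $e$, with endomorphism algebra $\eA'$. By
Lemma~\ref{lem:local}, over each $\widehat\co_{\X,x}$ the complex
$\R\sHom(\eG,\eG')$ becomes the module of $e\times r$ matrices, placed in degree zero.
It is therefore a locally free sheaf $\eP$ of rank $re$, and
$\eA'\otimes\eA^{\mathrm{op}}\to\mathscr End_{\co_\X}(\eP)$ is an isomorphism. Taking
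$\eG'=\eG$ also shows that $\eA\otimes\widehat\co_{\X,x}$ is the algebra of $r\times r$ matrices. This proves
(a) and one implication in (b).

For the converse, let $\eF$ be the Cousin complex of $\R\varGamma'_\X\eG$. Then
$\eA$ acts on $\eF$ by maps of complexes, and $\eG\cong\boldsymbol\Lambda\eF$,
where $\boldsymbol\Lambda$ is the homology localization functor
\cite[\S\,6.1 and 6.3.5]{ns}. Given $\eP$ of reduced rank $e$, set
$\eG'=\boldsymbol\Lambda(\eP\otimes_\eA\eF)$. Locally $\eP=\varepsilon\eA^l$ for
an idempotent matrix $\varepsilon$, and $\eG'$ is the summand
$\varepsilon\eG^{\oplus l}$. Over $\widehat\co_{\X,x}$, the idempotent $\varepsilon$ is a matrix of
size $lr$ and rank $e$. So $\eG'$ satisfies \eqref{eq:bass} with $e$ in place of $r$.
\end{proof}

\begin{lem}\label{lem:ranks}
Let $\mathcal A$ be an Azumaya algebra over a local ring $(A,\fm)$. The reduced ranks of
finitely generated projective $\mathcal A$-modules are exactly the non-negative elements of the
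image of the reduced rank map $K_0(\mathcal A)\to\Z$.
\end{lem}

\begin{proof}
Let $P$, $P'$ have reduced ranks $e\ge e'$. As $\mathcal A/\fm\mathcal A$ is
simple, there is a surjection $P/\fm P\to P'/\fm P'$. It lifts to a split
surjection $P\to P'$, whose kernel has reduced rank $e-e'$.
\end{proof}

\subsection{Period and index at a point}

\begin{defi}\label{def:pi}
Suppose $\X$ has a Gorenstein complex, with algebra $\eA$, and let $x\in\X$.
The \emph{period} $n(x)$ is the order of $\eA_x$ in the Brauer group of $\co_{\X,x}$.
The \emph{index} $\rho(x)$ is the least rank of a Gorenstein complex on an open
neighborhood of $x$. We put $d(x)=\dim\co_{\X,x}/\I_x$. The period and index of
a local ring are those of the closed point of its spectrum.
\end{defi}

For normal rings the period has a classical meaning. We write $\omega^{[m]}$ for
the reflexive hull of $\omega^{\otimes m}$.

\begin{lem}\label{lem:normal}
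Let $A\to B$ be a flat local map of normal noetherian local domains with
$\fm_AB=\fm_B$. Suppose $A$ has a Gorenstein complex, and $B$ has a dualizing
complex, with canonical module $\omega$. Then the period of $A$ divides $m\ge1$ if
and only if $\omega^{[m]}\cong M\otimes_AB$ for a finite $A$-module $M$.
\end{lem}

\begin{proof}
Let $G$ be a Gorenstein complex of rank $r$, let $\mathcal A$ be its
endomorphism algebra, and let $H$ be its lowest non-zero cohomology module. By
Lemma~\ref{lem:local} there is a free $B$-module $F$ of rank $r$ with
$\mathcal A\otimes B=\End(F)$ and $H\otimes B\cong\omega\otimes F$ as
$\End(F)$-modules. The reflexive hull $H_m$ of $H^{\otimes m}$ is an
$\mathcal A^{\otimes m}$-module, and $H_m\otimes B\cong\omega^{[m]}\otimes F^{\otimes m}$.

If $\mathcal A^{\otimes m}=\End(W)$ with $W$ free, then
$W\otimes B\cong F^{\otimes m}$, and we may take
$M=\Hom_{\mathcal A^{\otimes m}}(W,H_m)$. Conversely, given $M$, the module
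$W=\Hom_A(M,H_m)$ satisfies $W\otimes B\cong F^{\otimes m}$. By faithful flatness $W$ is
free and $\mathcal A^{\otimes m}=\End(W)$.
\end{proof}

\section{Residually split Azumaya algebras}

Throughout this section $n\ge1$ is fixed. Spaces, spectra and their diagrams are
understood in the $\infty$-categorical sense \cite{htt}. We write $\Tot$ for the
homotopy limit of a cosimplicial object.

\subsection{A cosimplicial lattice}
Let $C_\bullet$ be the nerve of the action of $\Z$ on $\Z$ by
$t\cdot y=y+nt$. Thus $C_m=\Z^{m+1}$, with coordinates $(y,t_1,\dots,t_m)$. The first face map
sends this point to $(y+nt_1,t_2,\dots,t_m)$. The middle ones add two adjacent
$t$'s, the last one drops $t_m$, and the degeneracies insert a zero. Let
$J_\bullet$ be the nerve of the group $\Z$, so that $J_m=\Z^m$. Define a cosimplicial abelian group by
\[M^m=\Hom(J_m\otimes C_m,\Z).\]
By the Eilenberg-Zilber theorem, its normalized complex is homotopy equivalent to
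\begin{equation}\label{eq:M}
\Z\xrightarrow{\ n\ }\Z\qquad(\text{in degrees $1$ and $2$}).
\end{equation}
Let $u\in H^2(M^\bullet)=\Z/n$ be the resulting generator.

Each simplicial operator of $J_\bullet\otimes C_\bullet$ sends each standard basis
vector to an integer multiple of a standard basis vector. Transposing, we obtain the
property for which this model was chosen:
\begin{equation}\label{eq:disjoint}
\parbox{0.8\textwidth}{\emph{Under a cosimplicial operator of $M^\bullet$, the images of distinct
basis vectors involve disjoint sets of basis vectors.}}
\end{equation}

The following lemma is a graded form of part of Cartan's calculation \cite{cartan}.

\begin{lem}\label{lem:cartan}
Let $i\ge1$. Then $H^{i+1}(\ext^iM^\bullet)$ is killed by $e_i$, and
$H^s(\ext^iM^\bullet)$ is killed by $n$ for $s\ge i+2$.
\end{lem}

\begin{proof}
The d\'ecalage isomorphism \cite[I.4.3.2.1]{illusie} gives
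$\pi_{s+i}\ext^i(J_\bullet\otimes C_\bullet)\cong\pi_s\Gamma^i(C_\bullet)$,
where $\Gamma^i$ is the divided power functor. Dualizing, we get
\[H^{s+i}(\ext^iM^\bullet)\cong H^s(\mathsf C_i),\qquad
\mathsf C_i:=\Sym^i\Hom(C_\bullet,\Z).\]
The complex $\mathsf C=\bigoplus_{i\ge0}\mathsf C_i$ has $\Z[y,t_1,\dots,t_m]$ in
degree $m$. It is the Hochschild complex of the additive group $\mathbb G_a$ acting on
$\Z[y]$ by $y\mapsto y+nt$. Since $C_\bullet[1/n]$ is contractible, the groups
$H^s(\mathsf C_i)$ for $i\ge1$ are finite and killed by a power of $n$.

It follows that
\[H^1(\mathsf C_i)\cong H^0(\mathsf C_i\otimes\Q/\Z)
=\{a\in\Q/\Z: a((y+nt)^i-y^i)=0\}.\]
The coefficient of $y^{i-1}t$ shows that $ni$ kills this group. Hence so does $e_i$.

Now fix a prime $p\mid n$. Modulo $p$ the action on $y$ is trivial, so
$H^*(\mathsf C\otimes\F_p)=\F_p[y]\otimes\mathsf H$, where
$\mathsf H=H^*(\mathbb G_a,\F_p)$. Let $\lambda_a\in\mathsf H^1$ ($a\ge0$) be the class of
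$t^{p^a}$. Let $\xi_a\in\mathsf H^2$ ($a\ge1$) be the class of
$((t_1+t_2)^{p^a}-t_1^{p^a}-t_2^{p^a})/p$. By \cite[I.4.27]{jantzen}, the
monomials in these classes in which each $\lambda_a$ occurs at most once form a
basis of $\mathsf H$. (For $p=2$ one has $\xi_a=\lambda_{a-1}^2$.) The Bockstein
$\beta$ of $\mathsf C$ is a derivation, and
\[\beta\lambda_0=0,\qquad\beta\lambda_a=-\xi_a,\quad\beta\xi_a=0\quad(a\ge1),
\qquad\beta y=(n/p)\lambda_0.\]
As a complex, $(\mathsf H,\beta)$ is thus the tensor product of
$\F_p\oplus\F_p\lambda_0$ with the complexes
$\F_p[\xi_a]\oplus\lambda_a\F_p[\xi_a]$, $a\ge1$. Each of the latter has cohomology $\F_p$
in degree zero only. Filtering by the degree in $y$, we see that
$(\F_p[y]\otimes\mathsf H,\beta)$ has no cohomology in degrees $\ge2$. A summand
$\Z/p^b$ of $H^s(\mathsf C_i)$ with $b\ge2$ would give such cohomology in degree $s$.
So for $s\ge2$ the $p$-primary part of $H^s(\mathsf C_i)$ is killed by $p$.
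\end{proof}

\subsection{The universal gerbe}
We have $\pi_0\Tot K(M^\bullet,2)=H^2(M^\bullet)$. Represent $u$ by a map of
cosimplicial spaces $*\to K(M^\bullet,2)$, and let $B^\bullet$ be the homotopy fiber
product of this map with the zero map. Each $B^m$ is a $K(M^m,1)$, and the
cosimplicial operators induce those of $M^\bullet$ on fundamental groups. Put
$E^\bullet=\Sigma^\infty_+B^\bullet$. Then $\pi_0E^\bullet$ is the constant
cosimplicial group $\Z$. Let $\pi^s_j$ denote the $j$-th stable homotopy group of spheres.

\begin{lem}\label{lem:split}
There is an isomorphism of cosimplicial abelian groups
\[\pi_jE^\bullet\cong\bigoplus_{i=0}^j(\ext^iM^\bullet)\otimes\pi^s_{j-i}.\]
\end{lem}

\begin{proof}
A map between spaces of type $K(\pi,1)$ with $\pi$ abelian is determined up to
homotopy by its effect on $\pi_1$. So we may compute $\pi_jE^\bullet$ with the
classifying spaces $BM^m$ in place of the $B^m$.

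For a lattice $M$, the Pontryagin product makes $\pi_*(\Sigma^\infty_+BM)$ a
graded-commutative $\pi_*^s$-algebra, functorial in $M$. The stable Hurewicz map
gives a natural additive map $\mu\mapsto[\mu]$ from $M$ to its part of degree one.
If $\mu_1,\dots,\mu_l$ is a basis of $M$, then $BM$ is a product of $l$ circles. By the
K\"unneth formula, the products $[\mu_{a_1}]\cdots[\mu_{a_i}]$ with
$a_1<\dots<a_i$ form a $\pi_*^s$-basis. This gives an isomorphism
$\ext^*M\otimes\pi^s_*\to\pi_*(\Sigma^\infty_+BM)$ with
\[\mu_{a_1}\wedge\dots\wedge\mu_{a_i}\longmapsto[\mu_{a_1}]\cdots[\mu_{a_i}]\]
for distinct indices taken in any order.

This isomorphism is not natural for all maps of
lattices, since $[\mu]^2$ need not vanish. But by \eqref{eq:disjoint}, when a
cosimplicial operator is applied to a product of distinct basis vectors, no term of the expansion
has a repeated factor. The isomorphism therefore commutes with these operators.
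\end{proof}

\begin{prop}\label{prop:universal}
For $d\ge1$, the image of
$\pi_0\Tot\tau_{\le d-1}E^\bullet\to\pi_0\Tot\tau_{\le0}E^\bullet=\Z$ contains $N(n,d)$.
\end{prop}

\begin{proof}
For $j\ge1$ the Postnikov tower gives an exact sequence
\[\pi_0\Tot\tau_{\le j}E^\bullet\longrightarrow\pi_0\Tot\tau_{\le j-1}E^\bullet
\longrightarrow H^{j+1}(\pi_jE^\bullet).\]
As $N(n,d)=e_1\cdots e_{d-1}$, it is enough to show that $e_j$ kills the last
group. We decompose it by Lemma~\ref{lem:split}. The summand with $i=0$ vanishes. The
summand with $i=j$ is $H^{j+1}(\ext^jM^\bullet)$, which $e_j$ kills by
Lemma~\ref{lem:cartan}. For $0<i<j$, the universal coefficient theorem identifies the summand with
\[\bigl(H^{j+1}(\ext^iM^\bullet)\otimes\pi^s_{j-i}\bigr)\oplus
\Tor\bigl(H^{j+2}(\ext^iM^\bullet),\pi^s_{j-i}\bigr).\]
Since $j+1\ge i+2$, Lemma~\ref{lem:cartan} shows that this is killed by $n$, and
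$n\mid e_j$.
\end{proof}

\subsection{The bound}
We use two facts about the Nisnevich topology of a noetherian scheme $X$ of
dimension at most $d$.
\begin{enumerate}
\item[(N1)] Its $\infty$-topos has homotopy dimension at most $d$
\cite[Thm.\,3.18]{cm}. In particular, the spectrum of global sections of a $d$-connective
sheaf of spectra is connective.
\item[(N2)] For an Azumaya algebra $\eA$ on $X$, the non-connective $K$-theory of
perfect complexes of $\eA_U$-modules, for $U$ \'etale over $X$, is a sheaf $\mathbf K$. This is
Nisnevich descent for localizing invariants \cite[Appendix\,A]{cmnn}, which extends
\cite[\S\,10]{tt}.
\end{enumerate}

\begin{thm}\label{thm:pi}
Let $X$ be a noetherian scheme of dimension at most $d$, where $d\ge1$. Let $\eA$ be a
residually split Azumaya algebra on $X$ whose Brauer class is killed by $n$. Then
there is a perfect complex of right $\eA$-modules of reduced rank $N(n,d)$.
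\end{thm}

\begin{proof}
All sheaves are for the Nisnevich topology. Let $\eS(U)$ be the groupoid of right
$\eA_U$-modules of reduced rank one. Idempotents lift over henselian local rings, so
$\eA$ splits over the henselization of $X$ at each point. Hence $\eS$ is a
$\Gm$-gerbe. Let $\alpha\in H^2(X_{\mathrm{Nis}},\Gm)$ be its class. The corresponding gerbe for
$\eA^{\otimes n}$ has class $n\alpha$ and has a global object, so $n\alpha=0$. As a
sheaf of spaces, $\eS$ is the fiber product of the two sections $\alpha$ and $0$ of the
Eilenberg-MacLane sheaf $K(\Gm,2)$ \cite[\S\,7.2.2]{htt}.

By Verdier's theorem \cite[V.7.4.1]{sga4}, there is a hypercovering
$U_\bullet\to X$ and a class in $H^2(\Gm(U_\bullet))$ which is killed by $n$ and
represents $\alpha$. It defines a map from the complex \eqref{eq:M} to the
normalized complex of $\Gm(U_\bullet)$. By the Dold-Kan correspondence we obtain a
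cosimplicial homomorphism $M^\bullet\to\Gm(U_\bullet)$ taking $u$ to this class.
Truncated sheaves satisfy descent for hypercoverings \cite[\S\S\,6.5.2, 6.5.3]{htt}. So the composite
\[K(M^\bullet,2)\longrightarrow K(\Gm(U_\bullet),2)\longrightarrow K(\Gm,2)(U_\bullet)\]
takes $u$ to the restriction of the section $\alpha$, up to homotopy. Passing to
fiber products gives a map of cosimplicial spaces $B^\bullet\to\eS(U_\bullet)$.

Let $\mathbf S$ be the sheaf of spectra associated with $U\mapsto\Sigma^\infty_+\eS(U)$.
It is connective, and its sheaf $\pi_0$ is $\Z$. We have a map
$E^\bullet\to(\tau_{\le d-1}\mathbf S)(U_\bullet)$ whose target is
$(d-1)$-truncated. It therefore factors through $\tau_{\le d-1}E^\bullet$, and we get
\[\Tot\tau_{\le d-1}E^\bullet\longrightarrow\Tot(\tau_{\le d-1}\mathbf S)(U_\bullet)
\simeq\Gamma(X,\tau_{\le d-1}\mathbf S),\]
compatibly with the maps to $\Z$ and $H^0(X,\Z)$. By Proposition~\ref{prop:universal}, some
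element of $\pi_0\Gamma(X,\tau_{\le d-1}\mathbf S)$ maps to $N(n,d)$ in $H^0(X,\Z)$. By
(N1), $\pi_{-1}\Gamma(X,\tau_{\ge d}\mathbf S)=0$. So this element lifts to
$\pi_0\Gamma(X,\mathbf S)$.

Sending a module to its class in $K$-theory defines, by (N2), a map
$\mathbf S\to\mathbf K$. The image of our element in $\pi_0\mathbf K(X)$ is the class of a
perfect complex. Locally it is $N(n,d)$ times the class of a module of reduced
rank one. Its reduced rank is therefore $N(n,d)$.
\end{proof}

\section{Finite \'etale neighborhoods}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Suppose $(\X,\De)$ has a Gorenstein complex. Let $x$ be any point of $\X$. Put
$n=n(x)$ and $\rho=\rho(x)$, and let $d\ge\max\{1,d(x)\}$.
\begin{enumerate}
\item[(a)] We have $n\mid\rho\mid N(n,d)$.
\item[(b)] For an integer $e\ge1$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho\mid e$;
\item[(ii)] some open neighborhood of $x$ has a Gorenstein complex of rank $e$;
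\item[(iii)] some open neighborhood $U$ of $x$ has a finite \'etale cover $U'\to U$ of
degree $e$ such that $U'$ has a c-dualizing complex, and has a point over $x$ with residue
field $k(x)$;
\item[(iv)] some open neighborhood of $x$ has a finite locally free cover of degree $e$
which has a c-dualizing complex.
\end{enumerate}
\end{enumerate}
In particular, $x$ has a finite \'etale neighborhood of degree $N(n,d)$ with a
c-dualizing complex.
\end{thm}

\begin{proof}
A projective $\eA_x$-module extends to a neighborhood of $x$. So
Lemmas~\ref{lem:morita} and \ref{lem:ranks} show that (i) and (ii) are
equivalent. Shrinking $\X$, we may assume that $\eA$ comes from a Gorenstein complex $\eG$ of
rank $\rho$.

(a) The order of an Azumaya algebra divides its degree \cite{brauer}, so
$n\mid\rho$. The restriction of $\eA$ to $\Spec(\co_{\X,x}/\I_x)$ is residually split, and its
class is killed by $n$. By Theorem~\ref{thm:pi} and Lemma~\ref{lem:ranks}, it has a
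projective module of reduced rank $N(n,d)$. This module is the image of an idempotent matrix
over $\eA_x/\I_x\eA_x$. That matrix extends to an idempotent matrix over
$\Gamma(U,\eA/\I\eA)$ for some affine neighborhood $U$ of $x$. Since
$\Gamma(U,\eA)$ is complete for the adic topology, the idempotent lifts to
$\Gamma(U,\eA)$. By Lemma~\ref{lem:morita}, $U$ has a Gorenstein complex of rank
$N(n,d)$. Thus $\rho\mid N(n,d)$.

(b) Assume (i). Taking disjoint unions, we need only prove (iii) for $e=\rho$.
Over any field there is a monic separable polynomial of degree $\rho$ with a
root in that field. Choose one over $k(x)$. It is the characteristic polynomial of
an element of the matrix algebra $\eA\otimes k(x)$. Lift this element to a section $a$ of $\eA$
over $U=\Spf A$, and let $f\in A[T]$ be the reduced characteristic polynomial of $a$.
After shrinking $U$, the algebra $B=A[t]/(f(t))$ is finite \'etale of degree $\rho$. The cover
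$U'=\Spf B$ has a point over $x$ with residue field $k(x)$.

The pullback of $\eG$ to $U'$ satisfies \eqref{eq:bass}, so it is Gorenstein, and its algebra is the
pullback of $\eA$. Write $f(T)=(T-t)g(T)$ in $B[T]$. Then $g(t)=f'(t)$ is a unit, and
$g(a)/g(t)$ is an idempotent of reduced rank one. By Lemma~\ref{lem:morita}, $U'$ has
a Gorenstein complex of rank one, that is, a c-dualizing complex.

Clearly (iii) implies (iv). Finally, assume (iv). We may take the cover to be $\Spf B\to\Spf A$.
Let $D\in\Dbc(B)$ be c-dualizing, translated on each component so that its codimension function is
induced by $\De$. For an open prime $\fp$ of $A$, flatness gives
\[\R\Hom_{A_\fp}(k(\fp),D_\fp)\cong\R\Hom_{B_\fp}(B\otimes_Ak(\fp),D_\fp).\]
The right side is the Matlis dual of $B\otimes_Ak(\fp)$, placed in degree $\De(\fp)$. It has
dimension $e$ over $k(\fp)$. So $D$, viewed over $A$, is Gorenstein of rank $e$. This is (ii).
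\end{proof}

\begin{rems}
1) The integer $d(x)$ sees only the underlying space of $\X$. For example, if
$d(x)\le1$ then $\X$ has a c-dualizing complex near $x$, however large
$\dim\co_{\X,x}$ may be.

2) Here is the statement in the language of commutative algebra. Let $A$ be a
Cohen-Macaulay local ring of dimension $d\ge1$ with a Gorenstein module $G$, and let
$\End_A(G)$ have order $n$ in the Brauer group. Then $A$ has a Gorenstein module of rank
$N(n,d)$, and a finite \'etale extension of that degree has a canonical module. If $A$
is normal and the canonical class of $A^h$ is killed by $m$, then $n\mid m$ by
Lemma~\ref{lem:normal}, so one may use $m$ in place of $n$.
\end{rems}

\section{Examples}

\subsection{Changing a ring away from a divisor}\label{ss:change}
Let $k_0$ be a field, let $R$ be a $k_0$-algebra generated by $w_1,\dots,w_h$, and let
$x\in R$ be a non-zerodivisor. Form the polynomial ring
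$T=R[t_{ij}:i\ge1,\ 1\le j\le h]$. Put $t_{0j}=w_j$ and
\[s_{ij}=t_{ij}+x\,t_{i+1,j}\qquad(i\ge0).\]
Solving successively for the $t_{i+1,j}$, we see that $T[1/x]$ is the polynomial ring over $R[1/x]$ on
the $s_{ij}$.

\begin{lem}\label{lem:change}
Let $S\to R[1/x]$ be a smooth map of $k_0[x^{\pm1}]$-algebras. Let $A_\infty$ be the
inverse image of $T$ under the induced map $S[s_{ij}]\to R[1/x][s_{ij}]=T[1/x]$. Then
$A_\infty[1/x]=S[s_{ij}]$, the map $A_\infty/xA_\infty\to T/xT$ is bijective, and $T$ is flat
over $A_\infty$.
\end{lem}

\begin{proof}
The first assertion is clear. If $f\in A_\infty$ maps into $xT$, then $f/x\in A_\infty$. So the
map modulo $x$ is injective. It is surjective because $s_{ij}\in A_\infty$,
$s_{ij}\equiv t_{ij}\pmod x$, and the $t_{ij}$ with $i\ge0$ generate $T$ over $k_0$.

Since $x$ is a non-zerodivisor in both rings, it follows that $\Tor_q^{A_\infty}(P,T)=0$ for
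$q>0$ if $xP=0$. The same then holds for every $x$-power torsion module $P$. It also holds if
$x$ acts invertibly on $P$, because $T[1/x]$ is smooth over $A_\infty[1/x]$. For arbitrary $P$, the
kernel and cokernel of $P\to P[1/x]$ are $x$-power torsion. The long exact sequences now give
$\Tor_1^{A_\infty}(P,T)=0$.
\end{proof}

We will also use formal gluing \cite[Tag\,05ES]{stacks}. Suppose $A\to B$ is flat and
$A/xA\cong B/xB$. Then giving an $A$-module is equivalent to giving a $B$-module, an
$A[1/x]$-module, and an isomorphism between their extensions to $B[1/x]$. The
$A$-module is finite if the other two are, since $A\to B\times A[1/x]$ is faithfully flat.

\subsection{All periods and indices occur}

\begin{thm}\label{thm:examples}
Let $k$ be a field, let $d\ge2$, and let $n,\rho$ be positive integers with
$n\mid\rho\mid N(n,d)$. There is an excellent Cohen-Macaulay normal local domain
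$A\supset k$ of dimension $d$, regular on its punctured spectrum, which has a Gorenstein
module and has period $n$ and index $\rho$.
\end{thm}

Thus Theorem~\ref{thm:main}(a) describes exactly the triples $(d,n,\rho)$ which occur, and
Theorem~\ref{thm:pi} is sharp for all $n$ and $d$. We begin with the arithmetic part of the proof.
In the ring
\[\Pi=K_0(\mathbb P^{d-1})=\Z[L]/((L-1)^d),\qquad L=[\co(1)],\]
put $w=L^{-d}$. Let $\Theta\subset\Pi$ be the subring generated by $w^n$ and the elements
$\binom\rho aw^a$ for $1\le a\le\rho$.

\begin{lem}\label{lem:theta}
The subring $\Z[w^n]$ has finite index in $\Pi$. If $w^m\in\Theta$ then $n\mid m$. If
$rw\in\Theta$ then $\rho\mid r$.
\end{lem}

\begin{proof}
Put $y=w^n-1$. Since $y\equiv-dn(L-1)$ modulo $(L-1)^2$, we have $\Pi\otimes\Q=\Q[y]/(y^d)$. This gives the
first assertion. In this ring
\[w^a=\sum_{i<d}\binom{a/n}{i}y^i.\]
The elements whose coefficients of $y^0$ and $y^1$ are integers form a subring. It
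contains $\Theta$, because $n$ divides $a\binom\rho a=\rho\binom{\rho-1}{a-1}$. The second
assertion follows.

For the third, fix a prime $p\mid\rho$. Then $p\mid n$. Put $c_i=\rho\binom{1/n}{i}$, so that
\[v_p(c_i)=v_p(\rho)-i\,v_p(n)-v_p(i!).\]
Let $j$ be the least index with $v_p(c_j)\le0$. As $\rho\mid N(n,d)$, we have $1\le j\le d-1$.
Consider the subring
\[\Theta_p=\Bigl\{\sum a_iy^i: v_p(a_i)\ge0\text{ for }i<j,\ \ v_p(a_j)\ge v_p(c_j)\Bigr\}\]
of $\Pi\otimes\Q$. It contains $w^n=1+y$. We claim that it contains each $\binom\rho aw^a$. If
$v_p(a)\ge v_p(n)$, all coefficients of this element are $p$-integral. Otherwise, for $i\ge1$,
\[v_p\Bigl(\binom\rho a\binom{a/n}i\Bigr)\ge v_p(\rho)-v_p(a)+i\bigl(v_p(a)-v_p(n)\bigr)-v_p(i!)
\ge v_p(c_i).\]
This proves the claim, and so $\Theta\subset\Theta_p$. If $rw\in\Theta$, the coefficient of $y^j$ now gives
$v_p(r)\ge v_p(\rho)$.
\end{proof}

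\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $c$ be the index of $\Z[w^n]$ in $\Pi$. Choose $Q\ge2$ divisible by $c\,(d-1)!$. Then $c$
divides $\binom Qi$ for $1\le i<d$, so
\begin{equation}\label{eq:Q}
(L^Q-1)\Pi\subset c\,\Pi\subset\Theta.
\end{equation}

\emph{Step 1: the ring.} Let $x=\sum u_\mu z^\mu$ be the generic form of degree $Q$ in
$z_1,\dots,z_d$, and put $k_0=k(u_\mu)$. Let $R_1$ be the $Q$-th Veronese subring of
$k_0[z_1,\dots,z_d]$. It is a Cohen-Macaulay normal domain, regular away from the vertex. Let
$Y\subset\mathbb P^{d-1}_{k_0}$ be the affine open set $x\ne0$. Then $R_1[1/x]=\co(Y)[x^{\pm1}]$. Over this ring the
canonical module of $R_1$ is the pullback of $\omega_Y=\co_Y(-d)$.

For large $l$, the bundles $\omega_Y^{\otimes n}$ and $\omega_Y^{\oplus\rho}$ are the images of
idempotent $l\times l$ matrices over $\co(Y)$. These matrices define a map
$\varepsilon\colon Y\to Z=Z_1\times Z_\rho$, where $Z_e$ is the affine variety of idempotent
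matrices of rank $e$. Let $V_1$ and $V_\rho$ be the tautological image bundles on $Z$. The group
$\Gamma=\mathrm{GL}_l\times\mathrm{GL}_l$ acts transitively on $Z$ with smooth stabilizers. So the map
\[Y\times\Gamma\longrightarrow Z,\qquad(q,g)\longmapsto g\cdot\varepsilon(q)\]
is smooth. It pulls $V_1$ and $V_\rho$ back to $\omega_Y^{\otimes n}$ and $\omega_Y^{\oplus\rho}$.

Apply Lemma~\ref{lem:change} to $R=R_1\otimes\co(\Gamma)$ and $S=\co(Z)[x^{\pm1}]$. Let $\fn\subset T$ be the
prime ideal generated by the irrelevant ideal of $R_1$, and put $B=T_\fn$. Let $A$ be the localization of
$A_\infty$ at the inverse image of $\fn$. The ring $B$ is the local ring at the vertex of
$R_1\otimes_{k_0}k'$, where $k'$ is the fraction field of $\co(\Gamma)[t_{ij}]$. This field is purely transcendental over $k_0$.

The map $A\to B$ is faithfully flat and $A/xA=B/xB$. Hence $A$ is noetherian and
$\widehat A=\widehat B$. By flat descent, $A$ is a Cohen-Macaulay normal domain of dimension $d$, regular on its
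punctured spectrum. The fibers of $A\to B$ are geometrically regular: they are trivial over $V(x)$, and are
localizations of smooth algebras elsewhere. As $B$ is excellent, $A\to\widehat A$ is regular. Being
Cohen-Macaulay, $A$ is also universally catenary. So $A$ is excellent.

\emph{Step 2: upper bounds.} Let $\omega$ be the canonical module of $B$. Glue $\omega^{\oplus\rho}$ to the
pullback of $V_\rho$ to $A[1/x]$. We get a finite $A$-module $G$ with
$G\otimes B\cong\omega^{\oplus\rho}$. It satisfies \eqref{eq:bass} for the height function, with $r=\rho$, at the closed
point. It does so at the other points too, being locally free of rank $\rho$ over a regular ring there. So $G$ is a
Gorenstein module, and the index of $A$ divides $\rho$. Gluing $\omega^{[n]}$ to $V_1$ and using
Lemma~\ref{lem:normal}, we see that the period of $A$ divides $n$.

\emph{Step 3: Grothendieck groups.} We use localization, homotopy invariance and continuity for
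$K$-theory and $G$-theory \cite{quillen}. Each $Z_e$ is an affine space bundle over a Grassmannian. So the
ring $K_0(S)$ is generated by the classes of $V_1$ and the $\ext^aV_\rho$. The ring $A[1/x]$ is a filtered
colimit of localizations of polynomial rings in finitely many variables over the regular ring $S$. Hence
$K_0(S)\to K_0(A[1/x])$ is surjective.

Next let $B'=B[\fn/x]$. This is a localization of $\co(Y_{k'})[x]$ at elements which are units modulo $x$.
Thus $B'$ is regular, $B'[1/x]=B[1/x]$, and $B'/xB'=\co(Y_{k'})$. Derived restriction to $x=0$ kills the
class of every finite $B'/xB'$-module. It therefore induces a ring map
\[\sigma\colon K_0(B[1/x])\longrightarrow K_0(Y_{k'}),\]
which sends $\omega[1/x]$ to the class of $w$.

Let $H\subset\mathbb P^{d-1}_{k'}$ be the hypersurface $x=0$. The universal hypersurface of degree $Q$ is a
vector bundle over $\mathbb P^{d-1}_k$, and $H$ is a filtered limit of open subschemes of its products
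with affine spaces. So $G_0(H)$ is generated by the sheaves $\co_H(i)$. It follows that
$K_0(Y_{k'})=\Pi/(L^Q-1)$. Combining these facts, the image of $K_0(A[1/x])$ in $\Pi/(L^Q-1)$ is the image
of $\Theta$. By \eqref{eq:Q}, its inverse image in $\Pi$ is $\Theta$ itself.

\emph{Step 4: lower bounds.} Suppose $A$ has a Gorenstein complex of rank $r$. By
Lemma~\ref{lem:local} it is a module $G'$ with $G'\otimes B\cong\omega^{\oplus r}$. Then $G'[1/x]$ is
projective, so Step 3 gives $rw\in\Theta$. By Lemma~\ref{lem:theta}, $\rho\mid r$. In the same way, if $\omega^{[m]}$ is
extended from $A$, then $w^m\in\Theta$, so $n\mid m$. By Lemma~\ref{lem:normal} and Step 2, $A$ has period $n$ and index $\rho$.
\end{proof}

\subsection{Global covers}
We finish by showing that the passage to a Zariski neighborhood, in
\cite[Thm.\,6.3.10]{ns} and in Theorem~\ref{thm:main}, cannot be omitted.

\begin{thm}\label{thm:global}
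There is a Cohen-Macaulay factorial domain $A$ of finite Krull dimension, with a Gorenstein module of rank $4$,
such that no non-zero finite \'etale $A$-algebra has a dualizing complex.
\end{thm}

\begin{proof}
Let $R$ be the second Veronese subring of $\mathbb C[z_1,z_2,z_3]$, which is not Gorenstein. Let
$x=z_1^2+z_2^2+z_3^2$, so that $R/xR$ is a domain. Let $Y\subset\mathbb P^2$ be the complement of the conic $x=0$.
Apply Lemma~\ref{lem:change} with $S=\mathbb C[x^{\pm1}]$. Let $A$ be obtained from $A_\infty$ by inverting all
non-zero polynomials in the $s_{ij}$ with $i\ge1$, and let $\kappa$ be the field these $s_{ij}$ generate over $\mathbb C$. Then
\[A[1/x]=\kappa[x^{\pm1},s_{01},\dots,s_{0h}],\qquad A/xA\cong(R/xR)\otimes_{\mathbb C}\kappa.\]

Let $B$ be the localization of $R\otimes\mathbb C(t_{ij}:i\ge1)$ at the elements congruent to $1$ modulo $x$.
The polynomials we inverted become units in $B$. So we have a flat map $A\to B$ with $A/xA=B/xB$, and
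$A\to B\times A[1/x]$ is faithfully flat. Hence $A$ is a noetherian Cohen-Macaulay normal domain of finite
dimension. For every finite extension $\kappa'/\kappa$, the element $x$ is prime in the noetherian domain $A''=A\otimes_\kappa\kappa'$, and
$A''[1/x]$ is factorial. By Nagata's criterion $A''$ is factorial. In particular, so is $A$.

On $Y$ the bundle $\omega_Y$ has trivial square. So $\xi=[\omega_Y]-1\in K_0(Y)$ satisfies $\xi^2=-2\xi$.
Also $\xi^3=0$, since $\dim Y=2$. Thus $4\xi=0$, and $\omega_Y^{\oplus4}$ is stably free. It is then free, as its rank exceeds $\dim Y$.
We may therefore glue $\omega_B^{\oplus4}$ to $A[1/x]^{\oplus4}$. The result is a Gorenstein $A$-module of rank $4$.

Suppose a non-zero finite \'etale $A$-algebra $A'$ has a dualizing complex. In characteristic zero, every connected
finite \'etale cover of $\Gm\times\mathbb A^h$ over an algebraically closed field is a Kummer cover. So for some finite extension
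$\kappa'/\kappa$, a connected component of $A'\otimes_\kappa\kappa'$ is given over $A''[1/x]$ by adjoining $x^{1/e}$.
This component is unramified at the prime $xA''$, which forces $e=1$. Hence $A''$ has a dualizing complex. Its canonical
module is reflexive of rank one, and so is free because $A''$ is factorial. Since $A''$ is Cohen-Macaulay, it is
Gorenstein. But $A''/xA''\cong(R/xR)\otimes_{\mathbb C}\kappa'$ is not Gorenstein, a contradiction.
\end{proof}

\end{document}
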